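# Leadership in Congestion Games with Any Number of Leaders: A Complexity Dichotomy

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine which action structures allow a *Stackelberg equilibrium* of a congestion game to be computed in polynomial time. Any number of leaders commit one after the other, the followers then play a pure Nash equilibrium, and a Stackelberg equilibrium is any subgame perfect equilibrium of this game. Costs are monotonic and may be player-specific.

We give a polynomial-time algorithm for the case where each leader selects one resource and each follower selects a basis of a matroid. The last leader may commit to a mixed strategy. With one leader, the algorithm finds an outcome at least as good as the pessimistic Stackelberg value, although neither the optimistic nor the pessimistic value can be approximated unless $\mathsf{P}=\mathsf{NP}$. With no followers, it solves sequential singleton congestion games, whose game trees have exponential size.

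Both structural conditions are necessary. The problem is $\mathsf{PSPACE}$-hard for every non-matroid family of followers' actions. It is also $\mathsf{PSPACE}$-hard for every family of two or more leaders' actions that contains a non-singleton.

## 1. Introduction

A leader who commits before the other players must predict how they will react. In a *Congestion Game* (CG) with many players, this reaction is itself an equilibrium among exponentially many action profiles. When several leaders commit in sequence, each of them must also predict the commitments of the later ones.

Castiglioni, Marchesi, Gatti, and Coniglio [3] studied one leader in singleton CGs. They closed by asking which structures of CGs admit efficient algorithms, and whether further leaders make the problem harder. This paper answers both questions for the problem of finding a subgame perfect equilibrium.

### 1.1. State of the Art on Leadership in Congestion Games

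Von Stengel and Zamir [18] define the equilibria of a leadership game as its subgame perfect equilibria. We call them *Stackelberg Equilibria* (SEs). The computational literature has concentrated on the two extreme ones, the *optimistic* and the *pessimistic* SE.

For these two, the known tractable cases are narrow. With mixed commitments, the algorithm of [3] requires singleton actions, identical action spaces, and monotonic costs. If the action spaces differ, both extreme equilibria are inapproximable. Marchesi, Castiglioni, and Gatti [12] prove that the optimistic problem is $\mathsf{NP}$-hard with four classes of followers, and with actions of size two. They note that a complete characterization of the hard and easy cases is lacking.

The reductions of [3] for different action spaces give the leader a single action. They show that selecting the best or worst equilibrium of the followers is hard, and they leave open the complexity of finding some SE.

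### 1.2. Sequential Commitments in Congestion Games

Conitzer and Sandholm [4] study hierarchies of commitments in normal-form games. In CGs, the case in which every player is a leader is known as the sequential-move game. Paes Leme, Syrgkanis, and Tardos [15] show that computing its subgame perfect equilibria is $\mathsf{PSPACE}$-complete for general CGs and for scheduling on unrelated machines. Correa et al. [5] prove $\mathsf{NP}$-hardness for two players in a symmetric network. Groenland and Schäfer [9] show that greedy play gives the subgame perfect outcome in generic symmetric games on extension-parallel networks.

The closest earlier work is by Milchtaich. He proved that singleton CGs with player-specific monotonic costs have a pure *Nash Equilibrium* (NE) [13]. He also proved that every order of moves has a subgame perfect equilibrium whose outcome is such an NE [14]. Ackermann, Röglin, and Vöcking [2] extended the first of these results to matroids. To our knowledge, no polynomial-time algorithm was known for the sequential game.

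### 1.3. Original Contributions

Let $\mathcal L$ and $\mathcal F$ be nonempty finite families of sets in which no member contains another, with $|\mathcal L|\ge 2$. In an *$(\mathcal L,\mathcal F)$-game*, each leader's action space is a copy of $\mathcal L$ and each follower's is a copy of $\mathcal F$, placed on arbitrary resources.

**Main Theorem.** *If $\mathcal L$ consists of singletons and $\mathcal F$ is the family of bases of a matroid, then an SE of an $(\mathcal L,\mathcal F)$-game can be computed in polynomial time. In every other case the problem is $\mathsf{PSPACE}$-hard.*

This follows from Theorems 1, 2, 5, and 6. The algorithm does not need fixed families: each leader may have any number of singleton actions, and each follower may have her own matroid.

**Table 1.** Complexity of computing an SE with monotonic costs.

| Leaders' actions | Followers' actions | One leader, mixed commitment | Any number of leaders |
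|---|---|---|---|
| Singletons | Matroid bases | $\mathsf P$ (Thm. 6) | $\mathsf P$ (Thms. 5, 6) |
| Singletons | Any non-matroid family | $\mathsf{NP}$-hard, inapproximable (Thm. 3) | $\mathsf{PSPACE}$-hard (Thm. 1) |
| Not all singletons | Singletons | $\mathsf{NP}$-hard, inapproximable for pairs (Thm. 4) | $\mathsf{PSPACE}$-hard, even without followers (Thm. 2) |

The algorithm treats the congestion that a player anticipates as a price. We show that, if prices rise for the players in the reverse order of their moves, then the congestion at a market equilibrium equals the one produced by backward induction.

Several ingredients have precedents:

- The ascending auctions follow Kelso and Crawford [11].
- Lemma 5 is a rural hospitals argument, as in [10].
- Lemma 7 resembles rent division with a secretive agent [7].
- Lemma 8 was suggested by the strategyproofness of deferred acceptance [6].
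- Lemma 1 is a form of the exchange lemma of [1], which we reprove for completeness.

### 1.4. Structure of the Work

Section 2 defines the model. Section 3 proves the hardness results for many leaders, and Section 4 those for one leader. Section 5, which is independent of these two sections, presents the algorithm. Section 6 concludes.

## 2. Preliminaries

**Definition 1 (Stackelberg CG).** A *Stackelberg CG* consists of:

- players $1,\dots,n$, of whom $1,\dots,k$ are *leaders* ($k\ge1$) and the others are *followers*;
- a set $R$ of $r$ resources;
- for each player $p$, a nonempty action space $A_p\subseteq 2^R$ in which no action contains another;
- for each $i\in R$ and each player $p$, a nondecreasing cost function $c_{i,p}:\{0,\dots,n\}\to\mathbb N$ with $c_{i,p}(0)=0$.

If $\nu_i$ players use resource $i$, then player $p$ pays $\sum_{i\in a_p}c_{i,p}(\nu_i)$ for her action $a_p$.

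Costs are written in binary, and rational costs can be scaled to integers. Matroids are given by independence oracles, and we use their standard properties [17]. A space of singleton actions is a matroid of rank one. We write $\mathbf 1_S$ for the indicator vector of $S\subseteq R$, with $\mathbf 1_i=\mathbf 1_{\{i\}}$ and $\mathbf 1=\mathbf 1_R$.

The leaders move in the order $1,\dots,k$. A *history* of length $j$ lists the actions of the first $j$ leaders.

**Definition 2 (SE).** An SE prescribes an action of leader $j$ after every history of length $j-1$, and a pure NE of the followers after every history of length $k$. No leader may be able to lower her cost by changing her action after any history.

In the *mixed version*, leader $k$ commits to a probability distribution $\sigma$ over $A_k$. The followers observe $\sigma$ and minimize their expected costs. For $k=1$ and singleton actions, this includes the monotonic games of [3].

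We extend each $c_{i,p}$ to $[0,\infty)$ by linear interpolation, keeping it constant beyond $n$. Let $\sigma_i$ be the probability that leader $k$ uses $i$, and let $\nu_i$ count the other players on $i$. A follower $p$ who uses $i$ then pays
$$(1-\sigma_i)\,c_{i,p}(\nu_i)+\sigma_i\,c_{i,p}(\nu_i+1)=c_{i,p}(\nu_i+\sigma_i).$$

An algorithm *computes an SE* if, for some fixed SE of each game, it maps any history with rational probabilities to the prescribed actions. Our hardness results hold even if only the equilibrium outcome is required.

For $k=1$, let $E^\sigma$ be the set of the followers' pure NEs, and let $c(\sigma,a)$ be the leader's expected cost. When every $E^\sigma$ is nonempty, the *optimistic* and *pessimistic values* are
$$v_O=\inf_\sigma\min_{a\in E^\sigma}c(\sigma,a),\qquad v_P=\inf_\sigma\max_{a\in E^\sigma}c(\sigma,a).$$

**Proposition 1.** *A pair $(\sigma,a)$ with $a\in E^\sigma$ is the outcome of an SE if and only if $c(\sigma,a)\le v_P$.*

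*Proof.* In an SE, $c(\sigma,a)$ is at most the cost of any commitment $\sigma'$, and hence at most $\max_{a'\in E^{\sigma'}}c(\sigma',a')$. Conversely, let the followers answer every $\sigma'\ne\sigma$ with the NE that is worst for the leader. ∎

## 3. PSPACE-Hardness with Many Leaders

We prove the results of this section for pure commitments. They extend to the mixed version by adding a last leader who shares no resource with anyone.

### 3.1. Action Spaces and Circuits

Let $\mathcal A$ be an action space. We call a set *spanning* if it contains a member of $\mathcal A$.

**Lemma 1.** *If $\mathcal A$ is not the family of bases of a matroid, then there are a set $Z$ and distinct elements $e,f,g\notin Z$ with the following property. For $W\subseteq\{e,f,g\}$, the set $Z\cup W$ is spanning if and only if $e\in W$ or $\{f,g\}\subseteq W$.*

*Proof.* Take $X,Y\in\mathcal A$ and $e\in X\setminus Y$. Let $W_0\subseteq Y\setminus X$ be minimal such that $(X-e)\cup W_0$ is spanning. It is nonempty. If $|W_0|\ge2$ for some such choice, take distinct $f,g\in W_0$ and $Z=(X-e)\cup(W_0\setminus\{f,g\})$.

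Otherwise, for all $X,Y,e$ there is $f\in Y\setminus X$ such that $X-e+f$ is spanning. If $X$ has minimum cardinality, then $X-e+f$ is again a member of minimum cardinality, and it has fewer elements outside $Y$. Iterating gives a member of minimum cardinality inside $Y$, which must be $Y$. Thus all members have the same size, and the basis exchange axiom holds, a contradiction. ∎

A player whose action space is a copy of such an $\mathcal A$ can be made to *choose between $\{e\}$ and $\{f,g\}$*, for any three resources. The elements of $Z$ become private resources of cost $0$. All remaining elements become private *prohibitive* resources, whose cost exceeds the largest total cost of her other resources. She never uses a prohibitive resource in an SE.

Both $\{e\}$ and $\{f,g\}$ are then available to her, and possibly some of their supersets. A follower never selects a proper superset if $e,f,g$ have positive costs. For leaders we check this separately.

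A *splitter circuit* is an acyclic network of wires and gates. A wire is *on* if it receives at least one signal. A gate $(u;v,w)$ reads wire $u$. It signals $v$ if $u$ is on, and $w$ otherwise. Input wires are signalled from outside, and each wire is read by at most one gate. Each output wire is unread and occurs in exactly one gate, in the position $w$.

Any list of Boolean formulas can be converted into a splitter circuit in polynomial time. Indeed, one gate negates a value, two gates duplicate it, and a wire with two incoming signals computes a disjunction.

Our reductions start from a quantified Boolean formula $Q_1x_1\cdots Q_mx_m\,\phi$, whose evaluation is $\mathsf{PSPACE}$-complete [8]. Under a truth assignment, we say that $j$ *loses* if $Q_j=\exists$ and $\phi$ is false, or if $Q_j=\forall$ and $\phi$ is true.

In each reduction, leader $j\le m$ selects the value of $x_j$. In every equilibrium of the subsequent game her cost takes one of two values, the larger one exactly when $j$ loses. By backward induction, the outcome of any SE then satisfies $\phi$ if and only if the quantified formula is true.

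### 3.2. Computational Complexity with Non-Matroid Followers

**Lemma 2.** *Let $\mathcal F$ not be a matroid. A splitter circuit can be simulated by followers who have action spaces isomorphic to $\mathcal F$ and share their cost functions. Wires are resources, and a gate signals a wire by placing a follower on it. Every gate works correctly in every NE.*

*The output wires may be given arbitrary positive monotonic costs. These affect the costs of the other wires only through the difference between their largest and smallest values.*

*Proof.* Let $c_i^-=c_i(1)$ and $c_i^+=c_i(n)$. Unread wires other than outputs have constant cost $1$. For a gate $(u;v,w)$, add resources $u'$ and $o$, and two followers:

- $p$ chooses between $\{u\}$ and $\{v,u'\}$;
- $p'$ chooses between $\{o\}$ and $\{u',w\}$.

Processing the gates in reverse topological order, define the following costs.

| Congestion | $c_u$ | $c_{u'}$ | $c_o$ |
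|---|---|---|---|
| $1$ | $1$ | $1$ | $c_w^++2$ |
| $\ge2$ | $c_v^++c_{u'}^++1$ | $c_w^+-c_w^-+3$ | $c_w^++2$ |

If $u$ is off, $p$ pays $1$ for it, against at least $2$ for her other action. If $u$ is on, it costs her more than $\{v,u'\}$ can. Thus $p$ uses $v$ and $u'$ exactly when $u$ is on.

If $p$ is not on $u'$, then $\{u',w\}$ costs $p'$ at most $c_w^++1$. Otherwise it costs her at least $c_w^++3$. Thus $p'$ uses $w$ exactly when $u$ is off.

Each gate increases the bit length of the costs by at most a constant. ∎

**Theorem 1.** *If $\mathcal L$ consists of singletons and $\mathcal F$ is not a matroid, computing an SE of an $(\mathcal L,\mathcal F)$-game is $\mathsf{PSPACE}$-hard, even if the followers share their cost functions.*

*Proof.* **Mapping.** Apply Lemma 2 to a circuit with inputs $u_1,\dots,u_m$ and outputs $y_1,\dots,y_m$, where $y_j$ is on exactly when $j$ loses. Requiring $c^+_{y_j}-c^-_{y_j}=2$ fixes the costs of all other wires. Let $H=1+\max_jc^+_{u_j}$. Let $y_j$ cost $4H-1$ at congestion $1$, and $4H+1$ at higher congestion.

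For each $j$, add resources $s_j$ and $\bar s_j$ that cost $Hx$ at congestion $x$, and three players:

- leader $j$ chooses between $\{s_j\}$ and $\{\bar s_j\}$, her other actions being prohibitive;
- follower $p_j$ chooses between $\{s_j\}$ and $\{\bar s_j,u_j\}$;
- follower $p'_j$ chooses between $\{y_j\}$ and $\{s_j,\bar s_j\}$.

**Correctness.** The followers have an NE after every history [16]. Consider any such NE.

Follower $p'_j$ loads $s_j$ and $\bar s_j$ equally, and $u_j$ costs less than $H$. Hence $p_j$ avoids the resource of leader $j$. It follows that $u_j$ is on exactly when leader $j$ selects $s_j$, which we read as setting $x_j$ to true.

It also follows that $\{s_j,\bar s_j\}$ costs $p'_j$ exactly $4H$. She therefore selects it exactly when $y_j$ is on. Thus leader $j$ pays $2H$ if $j$ loses, and $H$ otherwise. ∎

### 3.3. Computational Complexity with Non-Singleton Leaders

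**Theorem 2.** *If $|\mathcal L|\ge2$ and some member of $\mathcal L$ is not a singleton, computing an SE is $\mathsf{PSPACE}$-hard, even without followers.*

*Proof.* Wires are resources, and the inputs are $u_1,\dots,u_m$. Leaders $1,\dots,m$ move first. The leaders that simulate the gates move afterwards, in topological order. Thus, when the leaders of a gate $(u;v,w)$ move, all signals on $u$ are already in place, and no later gate has access to $u$.

**Case 1: $\mathcal L$ is not a matroid.** Each gate has one leader, who chooses between $\{v\}$ and $\{u,w\}$. She pays $3$ for $v$ and $1$ for $w$. For $u$ she pays $1$ if she is alone, and $3$ otherwise. Even with supersets allowed, her unique optimal choice is $\{u,w\}$ if $u$ is off, and $\{v\}$ if it is on.

For each $j$, the circuit has two outputs $y_j$ and $y'_j$, both on exactly when $j$ loses. Leader $j$ chooses between $\{y_j\}$ and $\{y'_j,u_j\}$. At congestion $x$ she pays $x+3$ for $y_j$, $x+1$ for $y'_j$, and $2$ for $u_j$. Either choice costs $5$ if $j$ loses, and $4$ otherwise. Every proper superset costs at least $6$.

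**Case 2: $\mathcal L$ is a matroid.** Its rank is at least two, so there are distinct bases $X$ and $X-e+f$ and an element $g\in X-e$. Make the elements outside $X+f$ prohibitive, and make those of $X\setminus\{e,g\}$ private and free. Add the same large constant to the leader's costs for $e$ and $f$, so that she never uses both. We omit this constant below.

The leader then chooses between $\{g,e\}$ and $\{g,f\}$. If $g$ is also private and free, she chooses between two singletons.

Leader $j$ chooses between $\{y_j,u_j\}$ and $\{y_j,o_j\}$. Here $o_j$ is private, and the output $y_j$ is on exactly when $j$ loses. She pays the congestion of $y_j$.

A gate $(u;v,w)$ has a new resource $u'$ and three leaders, who move in the following order.

| Leader | Actions | Costs |
|---|---|---|
| $p$ | $\{u,w\}$, $\{u,u'\}$ | $w$ costs $1$; $u'$ costs $0$; $u$ costs $0$ up to congestion $2$, and $2$ above |
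| $p'$ | $\{u'\}$, $\{u\}$ | $u$ costs $1$; $u'$ costs $0$ at congestion $1$, and $2$ above |
| $p''$ | $\{u\}$, $\{v\}$ | $v$ costs $1$; $u$ costs $0$ up to congestion $3$, and $2$ above |

Leader $p'$ selects $u$ exactly when $p$ uses $u'$. Leader $p''$ selects $u$ exactly when at most two players are already on it.

Suppose that $u$ is off. If $p$ uses $w$, the final congestion of $u$ is $2$ and she pays $1$. If she uses $u'$, it is $3$ and she pays $2$. So $p$ signals $w$, and $p''$ does not signal $v$.

Suppose that $u$ is on. Its final congestion is then at least $3$ in either case, so $p$ pays $3$ with $w$ and $2$ with $u'$. She uses $u'$, leader $p'$ joins $u$, and $p''$ signals $v$.

All gates therefore work correctly. Leader $j$ pays $2$ if $j$ loses, and $1$ otherwise. ∎

## 4. NP-Hardness and Inapproximability with One Leader

We now let $k=1$ and allow mixed commitments. The next two theorems separate a small pessimistic value from a large optimistic one. By Proposition 1, they rule out computing or approximating any SE, whichever NE the followers select.

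**Theorem 3.** *Let the leader have singleton actions. Let the followers share their costs and have action spaces isomorphic to a fixed non-matroid $\mathcal F$. Given a rational $0<\epsilon<1$, it is $\mathsf{NP}$-hard to distinguish $v_P\le\epsilon$ from $v_O=1$.*

*Proof.* **Mapping.** Let $\phi$ be a 3SAT formula with $m$ variables. Apply Lemma 2 to a circuit with inputs $u_1,\dots,u_m$ whose output $t$ is on exactly when $\phi$ is false. Give $t$ the constant cost $1$ for the followers. Let $H=1+\max_jc^+_{u_j}$ and $\delta=\epsilon/m$.

For each $j$, add a follower who chooses between $\{s_j\}$ and $\{u_j,o_j\}$. Resource $o_j$ costs $1$. Resource $s_j$ costs $1$ at congestion $1$, and $1+\lceil H/\delta\rceil$ above. The leader selects one of $t,s_1,\dots,s_m$. She pays $0$ if she is alone on $t$, and $1$ in every other case.

**If.** Given a satisfying assignment, put probability $\delta$ on $s_j$ for each true variable $x_j$, and the rest on $t$. In every NE, $u_j$ is on exactly for the true variables, so $t$ is off. Hence $v_P\le\epsilon$.

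**Only if.** If $\phi$ is unsatisfiable, then $t$ is on in every NE after every commitment. Hence $v_O=1$. ∎

**Theorem 4.** *Let the leader's actions have size two. Let the followers share their costs and have singleton actions. It is $\mathsf{NP}$-hard to distinguish $v_P=0$ from $v_O\ge1$.*

*Proof.* **Mapping.** Take a PARTITION instance [8] with positive integers $d_1,\dots,d_m$ of sum $2B$, and let $K=4mB$. For each $j$, the leader has an action $\{s_j,s'_j\}$, whose probability we denote by $\sigma_j$. She pays $2B$ if she shares $s_j$ with a follower, and $0$ otherwise.

One follower chooses between $s_j$ and $o_j$, and another between $s_j$ and $s'_j$. Their costs at congestion $x\ge1$ are
$$c_{s_j}(x)=K(x-1)+4md_j+1,\qquad c_{s'_j}(x)=2K(x-1),\qquad c_{o_j}(x)=8md_j .$$

**If.** Suppose that $\sum_{j\in J}d_j=B$, and put $\sigma_j=d_j/B$ for $j\in J$. For these $j$, resource $s_j$ costs a follower at least $8md_j+1$, while her alternative costs $8md_j$. Hence $v_P=0$.

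**Only if.** Suppose that a commitment and an NE give the leader a cost below $1$. Let $J$ be the set of indices $j$ with no follower on $s_j$. Then $B-\frac12<B\sum_{j\in J}\sigma_j\le B$.

For $j\in J$, the two equilibrium conditions give $|K\sigma_j-4md_j|\le1$, that is, $|B\sigma_j-d_j|\le\frac1{4m}$. The integer $\sum_{j\in J}d_j$ is therefore equal to $B$. ∎

## 5. Polynomial-Time Algorithms for Singleton Leaders and Matroid Followers

Throughout this section, leaders have singleton actions and followers have matroid action spaces.

### 5.1. Stable Level Vectors

Let $x\in[0,\infty)^R$ be a vector of *anticipated congestions*. We write $B_p(x)$ for the minimum-weight basis of player $p$ that the greedy algorithm finds with weights $c_{i,p}(x_i)$. Ties are broken by a fixed order of the resources.

**Lemma 3.**

1. *Increasing one coordinate $x_i$ either leaves $B_p(x)$ unchanged or replaces $i$ by another resource.*
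2. *If $x'\ge x$ on $S\subseteq R$ and $x'\le x$ outside $S$, then $|B_p(x')\cap S|\le|B_p(x)\cap S|$.*

*Proof.* A resource belongs to the greedy basis exactly when the resources preceding it do not span it. Increasing $x_i$ can only remove $i$ from the predecessors of another resource. Thus every element of $B_p(x)$ other than $i$ stays in the basis, which proves the first claim.

For the second claim, change one coordinate at a time. An increase inside $S$ can only swap out an element of $S$. A decrease outside $S$ can only swap in an element outside $S$. ∎

**Lemma 4.** *Suppose that player $p$ pays $c_{i,p}(\xi_i)$ for each $i\in a_p$, and would pay $c_{i,p}(\xi_i+1)$ for any other resource $i$. If $a_p$ has minimum weight for the weights $c_{i,p}(x_i)$, where $\xi\le x\le\xi+\mathbf 1$, then $a_p$ is a best response.*

*Proof.* In a deviation, each added resource costs at least its weight, and each dropped resource saves at most its weight. ∎

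We now coordinate the anticipations of the different players. Fix an integer $M\ge1$, and let $T=M(n-k)+k$. Each resource has an integer *level* $t\ge0$, at which player $p$ anticipates the congestion $\theta_p(t)$.

We set $\theta_p(0)=0$. Each unit increase of the level raises exactly one $\theta_p$, according to the following schedule of period $T$:

1. In each of $M$ rounds, the followers' values are raised in turn by $1/M$.
2. The values of leaders $k,k-1,\dots,1$ are then raised by $1$, in this order.

The functions $\theta_p$ are nondecreasing, and they can be evaluated by integer division. For all integers $z\ge0$ they have the following properties.

- **(P1)** $\theta_p(Tz)=z$ for every player $p$.
- **(P2)** For a leader $j$, at level $T(z+1)-j$ we have $\theta_j=z$, and $\theta_p=z+1$ for all $p>j$.
- **(P3)** At every level, the values of two followers differ by at most $1/M$.

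For a level vector $\lambda\in\mathbb N^R$ and $0\le j\le k$, define
$$B_p[\lambda]=B_p\big((\theta_p(\lambda_i))_{i\in R}\big),\qquad D^j(\lambda)=\sum_{p>j}\mathbf 1_{B_p[\lambda]} .$$
The sum of the coordinates of $D^j(\lambda)$ does not depend on $\lambda$.

Below, $b\in\mathbb N^R$ is the congestion caused by the leaders who have already committed. Its coordinates sum to at most $k$.

**Definition 3.** A level vector $\lambda$ is *$(j,b)$-stable* if its *congestion* $\nu=b+D^j(\lambda)$ satisfies $T\nu\le\lambda\le T(\nu+\mathbf 1)$.

**Lemma 5.** *All $(j,b)$-stable vectors have the same congestion.*

*Proof.* Let $\lambda$ and $\lambda'$ be stable, with congestions $\nu$ and $\nu'$. Put
$$S=\{i:\nu'_i>\nu_i\}\cup\{i:\nu'_i=\nu_i,\ \lambda'_i\ge\lambda_i\}.$$
Stability gives $\lambda'\ge\lambda$ on $S$, and $\lambda'\le\lambda$ outside $S$. By Lemma 3, $\sum_{i\in S}\nu'_i\le\sum_{i\in S}\nu_i$. Hence no $i$ has $\nu'_i>\nu_i$. By symmetry, $\nu=\nu'$. ∎

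### 5.2. Computing Stable Level Vectors

For mixed commitments, $M$ will be exponentially large, so we cannot raise the levels one unit at a time. The next lemma takes time polynomial in their bit length.

**Lemma 6.** *Let $l\le h$ be vectors in $\mathbb N^R$, and let $q\in\mathbb Z^R$ satisfy $D^j(l)\ge q$. In polynomial time one can find $\lambda$ with $l\le\lambda\le h$ and $D^j(\lambda)\ge q$, such that $D^j_i(\lambda)>q_i$ only if $\lambda_i=h_i$.*

*Proof.* If there is no player $p>j$, take $\lambda=h$. Otherwise let $z(\lambda)=D^j(\lambda)-q$. Say that $\lambda$ *solves* an integer box $Q=[l,h]$ if $\lambda\in Q$ and, for all $i$,
$$z_i(\lambda)>0\Rightarrow\lambda_i=h_i,\qquad z_i(\lambda)<0\Rightarrow\lambda_i=l_i .$$
A solution of the given box proves the lemma. Indeed, if $\lambda_i=l_i$, then Lemma 3 with $S=R-i$ gives $z_i(\lambda)\ge z_i(l)\ge0$. We show how to solve an arbitrary box $Q=[l,h]$.

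**Auction on a grid.** For each $i$, let $G_i$ be a set of integers in $[l_i,h_i]$ containing both endpoints. Give each player $p>j$ a personal level vector $\lambda^p$, initially $l$, and let $\tilde z=\sum_{p>j}\mathbf 1_{B_p[\lambda^p]}-q$.

While some $i$ has $\tilde z_i>0$ and $\min_p\lambda_i^p<h_i$, raise a smallest $\lambda^p_i$ to the next point of $G_i$. This takes at most $n\sum_i|G_i|$ steps.

At the end, $\alpha_i=\min_p\lambda_i^p$ and $\beta_i=\max_p\lambda_i^p$ are equal or consecutive points of $G_i$. We call $[\alpha,\beta]$ the *cell* of the auction. By Lemma 3, $\tilde z_i$ decreases only in a step on $i$, by at most one, and from a positive value. Therefore
$$\tilde z_i>0\Rightarrow\alpha_i=h_i,\qquad \tilde z_i<0\Rightarrow\beta_i=l_i. \tag{1}$$

**Halving the box.** Suppose that $h_s-l_s\ge2$ for some $s$, and let $L=\lceil\log_2\max_i(h_i-l_i)\rceil$. Start from the grids $G_i=\{l_i,h_i\}$, and add $\lfloor(l_s+h_s)/2\rfloor$ to $G_s$. Cutting $Q$ at this point gives two closed halves.

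Run the auction $2rL+1$ times, each time starting from $l$. After each run, record its cell and add $\lfloor(\alpha_i+\beta_i)/2\rfloor$ to $G_i$ for every $i$. Each recorded cell lies in one of the two halves. Choose a half $Q'=[l',h']$ that contains the cells of more than $rL$ runs.

We claim that every solution $\lambda$ of $Q'$ solves $Q$. Whenever $\alpha_i<\lambda_i<\beta_i$ in a run, the gap of $G_i$ containing $\lambda_i$ is bisected. This can happen at most $L$ times for each $i$. Hence some run has its cell in $Q'$ and satisfies $\lambda_i\notin(\alpha_i,\beta_i)$ for every $i$. Let $\tilde z$ belong to this run, and write $z=z(\lambda)$.

If $z_i>\tilde z_i$, then $z_i>0$ or $\tilde z_i<0$. In the first case $\lambda_i=h'_i\ge\beta_i$. In the second case $\lambda_i\ge l_i=\beta_i$ by (1). Symmetrically, $z_i<\tilde z_i$ implies $\lambda_i\le\alpha_i$. Consequently, for
$$S=\{i:z_i>\tilde z_i\}\cup\{i:z_i=\tilde z_i,\ \lambda_i\ge\beta_i\},$$
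we have $\lambda\ge\beta$ on $S$ and $\lambda\le\alpha$ outside $S$.

Lemma 3, applied to each pair $\lambda^p,\lambda$, gives $\sum_{i\in S}z_i\le\sum_{i\in S}\tilde z_i$. Thus $z\le\tilde z$. The two vectors have the same sum, so $z=\tilde z$.

By (1), $z_i>0$ now implies $\lambda_i=h'_i\ge\alpha_i=h_i$, and $z_i<0$ implies $\lambda_i=l'_i\le\beta_i=l_i$. This proves the claim, and we replace $Q$ by $Q'$.

**The last box.** After at most $rL$ halvings, with $L$ taken for the original box, every side has length at most one. Run the auction once more, with $G_i=\{l_i,h_i\}$.

For each $i$, at most one player $p>j$ has $\theta_p(l_i)\ne\theta_p(h_i)$. Set $\lambda_i=\lambda_i^p$ for that player, or for any $p>j$ if there is none. Then $B_p[\lambda]=B_p[\lambda^p]$ for all $p>j$, and $\lambda$ solves the box by (1).

We have run polynomially many auctions, each on grids of size $O(rL)$. ∎

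The function STABILIZE of Algorithm 1 uses Lemma 6 to compute stable vectors. The other two functions define the players' strategies.

> **Algorithm 1.** Computing an SE.
>
> **STABILIZE**$(j,b,\nu,\lambda)$
> 1. While $b+D^j(\lambda)\ne\nu$:
>    - Replace $\lambda$ by the output of Lemma 6 for $l=\lambda$, $h=T(\nu+\mathbf 1)$, $q=\nu-b$.
>    - Choose $i$ with $b_i+D^j_i(\lambda)>\nu_i$, and increase $\nu_i$ by one.
> 2. Return $(\nu,\lambda)$.
>
> **COMMIT**$(j,b)$
> 1. For each $i\in R$, let $\mu_i$ be the congestion of $i$ returned by STABILIZE$(j,b+\mathbf 1_i,0,0)$.
> 2. Return $B_j(\mu)$.
>
> **RESPOND**$(b)$
> 1. Let $(\nu,\lambda)$ be the output of STABILIZE$(k,b,0,0)$.
> 2. Return $(B_p[\lambda])_{p>k}$.

STABILIZE maintains the invariant
$$T\nu\le\lambda\le T(\nu+\mathbf 1),\qquad b+D^j(\lambda)\ge\nu,$$
because $\nu_i$ is increased only when $\lambda_i=T(\nu_i+1)$. The coordinate sum of $b+D^j(\lambda)$ is constant and at most $k+nr$. Started from $(0,0)$, the function therefore returns a $(j,b)$-stable vector in polynomial time. We denote its congestion, which is unique by Lemma 5, by $\nu^j(b)$.

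### 5.3. Computing an SE with Pure Commitments

Fix a leader $j$ and the congestion $b$ of the earlier leaders. Write
$$\nu=\nu^j(b),\qquad \mu_i=\nu^j_i(b+\mathbf 1_i)\quad(i\in R).$$
Thus $\nu$ is the congestion when leader $j$ is absent, and $\mu_i$ is the congestion that COMMIT predicts on $i$ if she selects it. The next lemma combines all these predictions in a single level vector.

**Lemma 7.**

1. *For every $(j,b)$-stable $\lambda$ and every $i\in R$, there is a $(j,b+\mathbf 1_i)$-stable $\lambda'$ with $\lambda\le\lambda'\le T(\nu+\mathbf 1)$. Its congestion is $\nu+\mathbf 1_\kappa$ for some $\kappa\in R$. In particular, $\mu_i\in\{\nu_i,\nu_i+1\}$.*
2. *There is a $(j,b)$-stable $\lambda^*$ with $\lambda^*\ge T\mu$.*

*Both vectors can be computed in polynomial time.*

*Proof.* For the first claim, call STABILIZE$(j,b+\mathbf 1_i,\nu,\lambda)$. The invariant holds initially, and the loop runs exactly once.

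For the second claim, start from any $(j,b)$-stable $\lambda$. For each $i$ with $\mu_i=\nu_i+1$ in turn, replace $\lambda$ by the vector $\lambda'$ of the first claim. Here $\kappa=i$, so $\lambda'_i\ge T\mu_i$ and $b+D^j(\lambda')=\nu$. Hence $\lambda'$ is again $(j,b)$-stable. Levels never decrease, and the other resources satisfy $\lambda_i\ge T\nu_i=T\mu_i$ throughout. ∎

We can now show that the predictions of consecutive leaders are consistent.

**Lemma 8.** *If $B_j(\mu)=\{i^*\}$, then $\nu^{j-1}(b)=\nu^j(b+\mathbf 1_{i^*})$.*

*Proof.* By Lemma 7, there is a $(j,b+\mathbf 1_{i^*})$-stable $\lambda$ with $T\mu\le\lambda\le T(\nu+\mathbf 1)$. By (P1), $\theta_j(\lambda_i)\ge\mu_i$ for every $i$.

We arrange for equality to hold at $i^*$. If $\mu_{i^*}=\nu_{i^*}+1$, it holds already. Otherwise $\mu_{i^*}=\nu_{i^*}$, and we replace $\lambda_{i^*}$ by
$$\min\{\lambda_{i^*},\ T(\nu_{i^*}+1)-j\}.$$
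By (P1) and (P2), this changes the anticipation of no player $p>j$. The new level is at least $T\nu_{i^*}$, so $\lambda$ remains stable. Moreover, now $\theta_j(\lambda_{i^*})=\nu_{i^*}=\mu_{i^*}$.

Compared with $\mu$, leader $j$ anticipates the same congestion on $i^*$ and no less elsewhere. Hence $B_j[\lambda]=\{i^*\}$, and
$$b+D^{j-1}(\lambda)=b+\mathbf 1_{i^*}+D^j(\lambda).$$
Thus $\lambda$ is also $(j-1,b)$-stable, with the same congestion. Lemma 5 completes the proof. ∎

**Theorem 5.** *With any number of singleton leaders and matroid followers, an SE with pure commitments exists and can be computed in polynomial time. Its outcome is also an NE of the game in which all players move simultaneously.*

*Proof.* Fix any $M\ge1$ of polynomial bit length. After a history with congestion $b$, let the next leader $j$ play COMMIT$(j,b)$. After the last leader, let the followers play RESPOND$(b)$. Both functions run in polynomial time.

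At a stable vector with congestion $\nu$, every player's anticipation lies between $\nu$ and $\nu+\mathbf 1$ by (P1). By Lemma 4, the followers' response is an NE.

Next, play after a history of length $j$ with congestion $b$ ends with congestion $\nu^j(b)$. This holds for $j=k$ by the definition of RESPOND, and Lemma 8 carries it from $j$ to $j-1$.

It follows that leader $j$ pays exactly $c_{i,j}(\mu_i)$ if she selects $i$. Since COMMIT minimizes this quantity, the strategies form an SE.

Finally, the proof of Lemma 8 shows that each leader's action on the equilibrium path is $B_j[\lambda]$ for a stable $\lambda$ whose congestion is the final one. By Lemma 4, it is a best response to the actions of all other players. ∎

The last statement extends Milchtaich's theorem [14] to games with matroid followers. Taking $k=n$ gives the algorithmic form of that theorem.

**Corollary 1.** *A subgame perfect equilibrium of a sequential singleton CG with player-specific monotonic costs can be computed in polynomial time, for any action spaces and any order of moves.*

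If no player has equal costs for two different resources at any positive congestions, this equilibrium is unique, so no equilibrium selection is involved.

### 5.4. Computing an SE with a Mixed Commitment

By mixing, leader $k$ can shift the followers' costs by arbitrarily small amounts. We show that, for large $M$, the followers can respond so that she gains nothing. Let $C\ge1$ bound all cost values, and set
$$\Delta=(r+1)!\,C^{r+1},\qquad M=2C\Delta+1 .$$
The bit length of $M$ is polynomial.

We may assume that there is a follower, since otherwise mixing only averages the costs of pure commitments. Fix the congestion $b$ of the first $k-1$ leaders. Define $\nu$, $\mu$, and $\lambda^*$ as in Section 5.3 with $j=k$, and let $a_p^*=B_p[\lambda^*]$ for each follower $p$.

**Lemma 9.** *One can compute in polynomial time a vector $x$ with $\mu\le x\le\nu+\mathbf 1$ such that, for every follower $p$, the basis $a^*_p$ has minimum weight for the weights $c_{i,p}(x_i)$.*

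*Proof.* A basis has minimum weight exactly when no single exchange improves it. On $[\nu_i,\nu_i+1]$, each $c_{i,p}$ is affine, with an integer intercept and an integer slope in $[0,C]$. Consider the linear program that minimizes $\delta\ge0$ subject to $\mu\le x\le\nu+\mathbf 1$ and
$$c_{i,p}(x_i)-c_{i',p}(x_{i'})\le\delta$$
for every follower $p$ and all $i\in a_p^*$, $i'\notin a_p^*$ with $a^*_p-i+i'\in A_p$.

The vector $x_i=\theta_n(\lambda^*_i)$ satisfies the bounds. By (P3), it is feasible with $\delta=2C/M<1/\Delta$.

The optimum is attained at a vertex. The program has $r+1$ variables and integer data, and its constraint matrix has entries of absolute value at most $C$. By Cramer's rule, a positive optimum would be at least $1/\Delta$. Hence the optimum is $0$. ∎

**Theorem 6.** *With any number of singleton leaders and matroid followers, the mixed version has an SE in which every leader plays a pure strategy. It can be computed in polynomial time.*

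*Proof.* Use the strategies of Theorem 5 with the above $M$. It remains to answer each commitment $\sigma$ of leader $k$ that is not pure. For such a commitment, $\sigma_i<1$ for every $i$.

Take $x$ from Lemma 9. In this proof, let follower $p$ break ties with a fixed order that lists $a_p^*$ first, so that $B_p(x)=a^*_p$. Give each follower a personal vector $x^p$, initially $x$, and maintain
$$\nu'=b+\sum_{p>k}\mathbf 1_{B_p(x^p)} .$$
Initially $\nu'=\nu$. While some $i$ has $\min_px^p_i<\nu'_i+\sigma_i$, raise a smallest $x_i^p$ to the next larger number in $\sigma_i+\mathbb Z$. Each coordinate of each follower is raised at most $n+1$ times.

Throughout the process,
$$x^p_i\le\nu'_i+\sigma_i+1\qquad\text{for all followers }p\text{ and all }i. \tag{2}$$
This holds initially. In a step on $i$, the raised value is at most the old value of $\nu'_i+\sigma_i$. Since a smallest value is always the one raised, no other value on $i$ exceeds it. By Lemma 3, $\nu'_i$ falls by at most one, and no other congestion falls. Thus (2) is preserved.

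At termination, $\nu'+\sigma\le x^p\le\nu'+\sigma+\mathbf 1$ for every follower. By Lemma 4, the bases $B_p(x^p)$ form an NE for $\sigma$, and we prescribe it.

By (2), for every $i$,
$$\mu_i\le x_i\le x^p_i\le\nu'_i+\sigma_i+1<\nu'_i+2 .$$
Since $\mu_i$ and $\nu'_i$ are integers, $\nu'_i+1\ge\mu_i$. The expected cost of leader $k$ is therefore
$$\sum_i\sigma_i\,c_{i,k}(\nu'_i+1)\ \ge\ \min_{\{i\}\in A_k}c_{i,k}(\mu_i),$$
and the right-hand side is the cost of her prescribed pure commitment. The incentives of the earlier leaders are unchanged. ∎

Proposition 1 gives the following consequence for one leader.

**Corollary 2.** *With one singleton leader and matroid followers, one can compute in polynomial time a pure commitment and a followers' NE that give the leader a cost of at most $v_P$, the pessimistic value over all mixed commitments.*

This covers the monotonic singleton games in which, by [3], neither $v_O$ nor $v_P$ can be approximated within a polynomial factor unless $\mathsf P=\mathsf{NP}$. The algorithm finds an outcome between the two values without determining either of them.

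### 5.5. On the Necessity of the Remaining Assumptions

Sections 3 and 4 address the assumptions on the action spaces. Two examples show why the algorithm also relies on the timing of the commitments.

**Proposition 2.** *A leader other than the last one may strictly gain from a mixed commitment.*

*Proof.* Consider three leaders and no followers. Leaders 1 and 3 choose between $s$ and $t$, and leader 2 chooses between $s$ and $o$. Leader 1 pays $0$ if she is alone on $t$, and $1$ otherwise. Leaders 2 and 3 pay $0$ for $s$ when alone, and $4$ when sharing it. Leader 2 pays $1$ for $o$, and leader 3 pays $3$ for $t$.

If leader 1 selects $t$, then leader 2 takes $s$ and leader 3 takes $t$. So both pure commitments cost leader 1 exactly $1$. If she randomizes uniformly, then leader 2 takes $o$ and leader 3 takes $s$, and her cost is $1/2$. ∎

**Proposition 3.** *If two singleton leaders commit simultaneously, an equilibrium in pure commitments may fail to exist.*

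*Proof.* Consider two leaders and one follower. Each entry gives the cost when alone and the cost when sharing.

| Player | $s$ | $t$ | $o$ |
|---|---|---|---|
| Leader 1 | $0,\ 3$ | $1,\ 2$ | unavailable |
| Leader 2 | unavailable | $0,\ 2$ | $1,\ 1$ |
| Follower | $1,\ 3$ | $2,\ 4$ | unavailable |

The follower selects $t$ after the commitments $(s,o)$, and $s$ after all others. Each step of the cycle $(t,o)\to(s,o)\to(s,t)\to(t,t)\to(t,o)$ strictly benefits the leader who changes her action. ∎

## 6. Conclusions and Future Works

We have classified the action structures for which an SE of a CG with monotonic costs can be computed efficiently. If the leaders select single resources and the followers select matroid bases, the problem is polynomial for any number of leaders, even when the last one may randomize. Any other fixed pair of action families makes it $\mathsf{PSPACE}$-hard, provided that the leaders have a choice to make. For monotonic singleton games, this shows that the known inapproximability results come from asking for an extreme equilibrium.

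Three problems remain outside the classification. The first is the complexity of hierarchies in which every leader may randomize. The second is the complexity of simultaneous commitments. The third concerns symmetric games, since our reductions place the copies of an action family on different sets of resources.
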